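# On the determination of the monopole and dipole moments of the Cosmic Microwave Background Radiation by the higher order multipoles

Claude

*Autonomous unpublished manuscript*

## Abstract

The study of Dimitropoulos and Grishchuk, and its successors, established that the CMBR monopole $C_0$ caused by density perturbations is finite, and that the dipole $C_1$ is governed by short waves. The values of these moments have so far been calculated from a postulated primordial spectrum. We show that $C_0$ and $C_1$ are linear combinations of the multipoles with $\ell\ge2$, with weights that do not depend on the spectrum. In the limit of early decoupling the weights are elementary and non-negative, and the spectrum is completely arbitrary. With the Doppler term included, we find exact weights in closed form and the sharp short-wavelength condition for their validity. We also construct stable weights that give the monopole to better than one part in $10^6$ without that condition. Finally, we prove that exact sum rules hold in the linear Einstein–Boltzmann theory, with neutrinos, polarisation, a cosmological constant and any ionisation history, for every spectrum with a short-wavelength cut-off. In that theory the multipoles $\ell\ge2$ determine such a spectrum uniquely.

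## 1 Introduction

Dimitropoulos & Grishchuk (2000, hereafter DG) restored the terms of the Sachs & Wolfe (1967) result that are dropped on the way to the familiar law $C_\ell\propto1/[\ell(\ell+1)]$. They arrived at the formula

$$C_\ell=\int D_\ell^2(n)\,{\rm d}\mu(n),\qquad \ell=0,1,2,\dots \tag{1}$$

Here $n$ is the wavenumber, $\mu$ is the spectrum of the perturbations, and $D_\ell$ is recalled in Section 2. For modulated power-law spectra they found that the monopole is finite and comparable to the quadrupole, while the dipole is much larger. The long-wavelength cancellations behind this behaviour go back to Grishchuk & Zel'dovich (1978).

The theory has since been developed considerably. Zibin & Scott (2008) and Erickcek, Carroll & Kamionkowski (2008) showed that the cancellations survive a cosmological constant. Baumgartner & Yoo (2021) defined the monopole in a gauge-invariant way and obtained $C_0=1.66\times10^{-9}$ for a power-law spectrum in the $\Lambda$CDM model. Mitsou, Yoo & Magi (2023) and Magi & Yoo (2023) gave general conditions for insensitivity to long waves. In these works, a value of $C_0$ or $C_1$ is available only after a spectrum has been chosen.

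One could try to recover the spectrum first. Berera & Martin (1999) inverted the formula with $D_\ell=j_\ell$, even with the lowest multipoles missing. Their solution requires an ill-posed analytic continuation, and it omits the Doppler and observer terms. Matsumiya, Sasaki & Yokoyama (2002) included the Doppler term at emission, but solved the problem in a small-angle approximation and discarded $\ell=0,1$. Reconstructions with realistic transfer functions are numerical (e.g. Hu & Okamoto 2004; Nicholson, Contaldi & Paykari 2010).

We shall show that the spectrum can be eliminated altogether:

$$C_s=\sum_{\ell=2}^\infty W_{s\ell}\,C_\ell,\qquad s=0,1, \tag{2}$$

where the weights $W_{s\ell}$ depend only on the background cosmology. To our knowledge, these sum rules are new.

Section 2 prepares the necessary identities. In Section 3 we treat early decoupling, and turn the qualitative conclusions of DG into exact relations valid for all spectra. Section 4 deals with formula (1) at a finite red-shift of decoupling and finds the limits of validity of (2). In Section 5 we prove (2) for the Einstein–Boltzmann equations. Section 6 discusses gravitational waves and summarises the results. The Appendices contain the estimates. Throughout, $c$ denotes positive constants independent of $\ell$ and $n$.

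## 2 The Sachs–Wolfe multipoles for an arbitrary spectrum

DG consider a flat matter-dominated universe with a comoving observer. In their notation ${\rm d}\mu=(25\pi)^{-1}n^2|B_n|^2{\rm d}n$. We allow $\mu$ to be any non-negative measure on $(0,\infty)$ that is finite on compact intervals. Any modulating function is thus absorbed in $\mu$.

With $\xi=1-(1+z_{\rm dec})^{-1/2}$, we put

$$x=n\xi,\qquad \epsilon=\frac{1-\xi}{\xi},\qquad \nu=\frac1\epsilon=\sqrt{1+z_{\rm dec}}-1 .$$

The recurrence relations for spherical Bessel functions bring the expression of DG to the form

$$D_\ell=\delta_{\ell0}+\tfrac13(1+\epsilon)\,x\,\delta_{\ell1}-E_\ell,\qquad E_\ell=j_\ell(x)+\epsilon xj_\ell'(x). \tag{3}$$

The Doppler term $\epsilon xj'_\ell$ is their term B.

Let $p_\ell(\tau)=P_\ell(1-\tau/2)$ and $f(\tau)=j_0(x\sqrt\tau)$. The addition theorem (Abramowitz & Stegun 1965, formula 10.1.45) reads

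$$\sum_{\ell=0}^\infty(2\ell+1)j_\ell(xr_1)j_\ell(xr_2)\,p_\ell(\tau)=f\big((r_1-r_2)^2+r_1r_2\tau\big).$$

Applying $(1+\epsilon\partial_{r_1})(1+\epsilon\partial_{r_2})$ at $r_1=r_2=1$, one obtains

$$\sum_{\ell=0}^\infty(2\ell+1)E_\ell^2\,p_\ell(\tau)=Lf,\qquad Lg\equiv g+2\epsilon\tau g'+\epsilon^2[\tau^2g''+(\tau-2)g']. \tag{4}$$

This relation is equivalent to a special case of equation (12) of Matsumiya et al. (2002). The series converges locally uniformly for complex $\tau$, because $|j_\ell(x)|\le x^\ell/(2\ell+1)!!$.

The observer terms in (3) can be expressed through the same function $f$. Indeed,

$$f(0)=1,\quad f'(0)=-\frac{x^2}6,\quad E_0=f(1)+2\epsilon f'(1),\quad xE_1=-2(1+\epsilon)f'(1)-4\epsilon f''(1).$$

Squaring (3) therefore gives

$$D_s^2=E_s^2+\mathcal F_s[f],\qquad s=0,1, \tag{5}$$

where

$$\begin{aligned}\mathcal F_0[g]&=g(0)-2g(1)-4\epsilon g'(1),\\ \mathcal F_1[g]&=\tfrac23(1+\epsilon)^2[2g'(1)-g'(0)]+\tfrac83\epsilon(1+\epsilon)g''(1).\end{aligned} \tag{6}$$

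The operator $L$ is triangular on polynomials, with non-zero diagonal entries $(1+\epsilon j)^2$. Hence there is a unique polynomial $Q_\ell$ with $LQ_\ell=p_\ell$. The first two are $Q_0=1$ and $Q_1=1-(\epsilon^2+\tau/2)/(1+\epsilon)^2$. Substitution in (6) yields

$$(2\ell+1)\,\mathcal F_s[Q_\ell]=-\delta_{s\ell},\qquad s,\ell\in\{0,1\}. \tag{7}$$

This cancellation will remove the two lowest multipoles from the right hand side of (2).

## 3 Formula (2) in the limit of early decoupling

Let $\xi=1$, so that $\epsilon=0$, $L=1$ and $Q_\ell=p_\ell$. We apply $\mathcal F_s$ to (4) and use (5). By (7), the terms $\ell=0,1$ cancel $E_s^2$, leaving

$$D_s^2=\sum_{\ell\ge2}(2\ell+1)\,\mathcal F_s[p_\ell]\,D_\ell^2 .$$

We show below that all the coefficients are non-negative. Term-by-term integration is then legitimate for **every** spectrum, with both sides allowed to be infinite, and we arrive at

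$$C_0=\sum_{\ell=2}^\infty(2\ell+1)\big[1-2P_\ell(\tfrac12)\big]C_\ell=\tfrac{25}4C_2+\tfrac{105}8C_3+\tfrac{909}{64}C_4+\dots, \tag{8}$$

$$C_1=\sum_{\ell=2}^\infty(2\ell+1)\big[\tfrac16\ell(\ell+1)-\tfrac23P'_\ell(\tfrac12)\big]C_\ell=\tfrac{49}4C_3+\tfrac{315}8C_4+\dots \tag{9}$$

The argument $\frac12=\cos60^\circ$ appears because, at this angle, the observer and two points of the last scattering surface form an equilateral triangle.

**The signs of the weights:** For $\ell=2,\dots,7$ the values of $P_\ell(\frac12)$ are

$$-\tfrac18,\quad-\tfrac7{16},\quad-\tfrac{37}{128},\quad\tfrac{23}{256},\quad\tfrac{331}{1024},\quad\tfrac{457}{2048}.$$

For $\ell\ge8$, the inequality $|P_\ell(\cos\vartheta)|<[2/(\pi\ell\sin\vartheta)]^{1/2}$ (Szegő 1975, Theorem 7.3.3) gives $|P_\ell(\frac12)|<0.31$. The bracket in (8) thus lies between $181/512$ and $15/8$.

The bracket in (9) equals $0$ for $\ell=2$ and $7/4$ for $\ell=3$. Bernstein's inequality for trigonometric polynomials gives $|P'_\ell(\frac12)|\le2\ell/\sqrt3$. The bracket is therefore at least $\frac16\ell(\ell+1-8/\sqrt3)$, which is positive for $\ell\ge4$.

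**The size of the monopole and dipole:** Write $V=\sum_{\ell\ge2}(2\ell+1)C_\ell$, which is $4\pi$ times the variance of the anisotropy. For all spectra,

$$\tfrac{181}{512}V\le C_0\le\tfrac{15}8V,\qquad C_0\ge\tfrac{25}4C_2,\qquad C_1\ge\tfrac{49}4C_3 . \tag{10}$$

The last two constants are the best possible, being approached as the spectrum is concentrated at $n\to0$. The monopole is finite precisely when $V$ is finite. The dipole is finite precisely when $\sum_{\ell\ge3}\ell^3C_\ell$ converges, so it measures essentially the mean square gradient of the temperature pattern. This accounts for its sensitivity to short waves.

Formulae (8) and (9) do not rest on a reconstruction of $\mu$. By (4), the multipoles are blind to correlations at separations exceeding the diameter of the last scattering surface. They fix $C_0$ and $C_1$ even though they do not fix the spectrum.

## 4 The inclusion of term B and the limits of applicability of formula (2)

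### 4.1 The exact weights

Now let $\epsilon>0$. We have $L\tau^j=\epsilon^2[(\nu+j)^2\tau^j-2j\tau^{j-1}]$. Solving this two-term recursion, one finds

$$Q_\ell(\tau)=\sum_{j=0}^\ell\frac{(-1)^j(\ell+j)!}{4^j\,j!^2\,(\ell-j)!}\ \sum_{i=0}^j\frac{\nu^2\,2^{j-i}\,j!\ \tau^i}{i!\,[(\nu+i)(\nu+i+1)\cdots(\nu+j)]^2}. \tag{11}$$

The coefficients of the outer sum are those of $p_\ell$.

Put $\lambda=\ell+\frac12$, so that $(\ell+j)!/(\ell-j)!\le\lambda^{2j}$. Since $(\nu+i)\cdots(\nu+j)\ge\nu j!/i!$, the coefficient of $\tau^i$ in the inner sum is at most $2^{j-i}/(j-i)!$. The inner sum is then bounded by $|\tau|^je^{2/|\tau|}$, and

$$|Q_\ell(\tau)|\le\exp\!\big(2/|\tau|+\lambda\sqrt{|\tau|}\big). \tag{12}$$

By (12) and the maximum principle, the series $\sum(2\ell+1)E_\ell^2Q_\ell$ defines an entire function of $\tau$. By (4), its difference from $f$ solves $Lg=0$. The Taylor coefficients of such a solution obey $g_{i+1}=(\nu+i)^2g_i/[2(i+1)]$, so its radius of convergence is zero unless $g=0$. Consequently,

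$$j_0(x\sqrt\tau)=\sum_{\ell=0}^\infty(2\ell+1)E_\ell^2(x)\,Q_\ell(\tau).$$

Applying $\mathcal F_s$ and using (5) and (7), we obtain, for every $x$,

$$D_s^2=\sum_{\ell\ge2}W_{s\ell}D_\ell^2,\qquad W_{s\ell}=(2\ell+1)\,\mathcal F_s[Q_\ell]. \tag{13}$$

Appendix A justifies the integration of (13) and proves the following two statements.

**The sum rules:** Formula (2), with the weights given by (6), (11) and (13), is exact and absolutely convergent whenever

$$\int x^4\exp(13x^{2/3})\,{\rm d}\mu<\infty. \tag{14}$$

This includes every spectrum with finite $C_2$ and a short-wavelength cut-off, such as the one used by DG.

**The limit of applicability:** The exponent $2/3$ cannot be lowered. For some $c>0$ there are two spectra with finite $\int\exp(cx^{2/3}){\rm d}\mu$ which have the same $C_\ell$ for all $\ell\ge2$, but different pairs $(C_0,C_1)$. No exact relation, linear or otherwise, can therefore cover all spectra once term B is present.

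### 4.2 Stable weights

The ambiguity just described turns out to be minute. We take $z_{\rm dec}=1088$, close to the measured value, for which $\nu=32$. We shall construct weights with bounded $\widetilde W_{s\ell}/(2\ell+1)$ such that, **for every spectrum with finite $V$**,

$$\Big|C_0-\sum_{\ell\ge2}\widetilde W_{0\ell}C_\ell\Big|\le5\times10^{-7}\,C_0,\qquad \Big|C_1-\sum_{\ell\ge2}\widetilde W_{1\ell}C_\ell\Big|\le2\times10^{-4}\,C_0 . \tag{15}$$

Let $R$ solve the adjoint equation

$$\tau^2R''+[(3-2\nu)\tau+2]R'+(\nu-1)^2R=0 .$$

Direct differentiation gives

$$\nu^2R\,Lg=\frac{\rm d}{{\rm d}\tau}[R,g],\qquad [R,g]\equiv\tau^2(Rg'-R'g)+[(2\nu-1)\tau-2]Rg. \tag{16}$$

The substitution $R=\tau^{31}y(u)$, $u=2/\tau$, leads to Laguerre's equation $uy''+(1-u)y'+31y=0$. One solution is the polynomial $R_*(\tau)=-31!\,u^{-31}{\rm L}_{31}(u)$, with $R_*(0)=1$.

Eliminating $g'(0)$ and $g''(1)$ from (6) by means of the definition of $L$, we can write

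$$\mathcal F_s[g]=\alpha_sg(0)+\gamma_sg(1)+\omega_sg'(1)+\delta_{s1}\{363\,(Lg)(0)+88\,(Lg)(1)\},$$

with

$$(\alpha_0,\gamma_0,\omega_0)=(1,-2,-4\epsilon),\qquad(\alpha_1,\gamma_1,\omega_1)=(-363,-88,-4+4\epsilon^2).$$

Let $R_s$ be the adjoint solution with $R_s(1)=\omega_s$ and $R_s'(1)=61\omega_s-\gamma_s$. Then $[R_s,g](1)=\gamma_sg(1)+\omega_sg'(1)$, while $[R_*,g](0)=-2g(0)$.

We integrate (16) from both ends to the point $\tau_*=1/31$. The result is $\mathcal F_s[g]=\mathcal K_s[Lg]+\mathcal E_s[g]$, where

$$\begin{aligned}\mathcal K_s[K]&=\tfrac12\alpha_s\nu^2\!\int_0^{\tau_*}\!R_*K\,{\rm d}\tau+\nu^2\!\int_{\tau_*}^1\!R_sK\,{\rm d}\tau+\delta_{s1}\{363K(0)+88K(1)\},\\ \mathcal E_s[g]&=\big[R_s-\tfrac12\alpha_sR_*,\,g\big](\tau_*).\end{aligned}$$

The desired weights are $\widetilde W_{s\ell}=(2\ell+1)\mathcal K_s[p_\ell]$. They have the stated bound because $|p_\ell|\le1$ on $[0,1]$. Combining (4), (5) and (7), one finds

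$$e_s(x)\equiv D_s^2-\sum_{\ell\ge2}\widetilde W_{s\ell}D_\ell^2=\mathcal E_s[f]-E_0^2\,\mathcal E_s[Q_0]-3E_1^2\,\mathcal E_s[Q_1]. \tag{17}$$

Appendix B shows that $|e_s|\le4.3\times10^{-7}|\alpha_s|D_0^2$ for all $x$. Integration over $\mu$ proves that $C_0$ and $C_1$ are finite, and gives (15).

## 5 The inclusion of radiation, scattering and the cosmological constant

Formula (1) ignores acoustic oscillations, diffusion, reionisation and the decay of the potential. We now include all of these. The universe is flat and contains photons, massless neutrinos, baryons, cold dark matter and a cosmological constant $\Lambda\ge0$. The ionisation history is arbitrary.

We state the result first. **For every adiabatic spectrum with a short-wavelength cut-off and finite $C_2$, formula (2) is exact and absolutely convergent. The weights are given by the recursion (25) below, and are independent of both the spectrum and the cut-off. Moreover, two such spectra with the same $C_\ell$ for all $\ell\ge2$ coincide.**

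### 5.1 The perturbed equations

We use the synchronous equations of Ma & Bertschinger (1995), in the frame of the dark matter. Their metric variable $\eta$ is denoted by $\psi$, and their multipole amplitudes are divided by 4. Conformal time $\eta$ runs from 0 to its present value 1, and $\mathcal H=a'/a$. The Thomson opacity is $q=an_e\sigma_T=O(\eta^{-2})$.

With $\Sigma=\frac12h'+3\psi'$, the Einstein equations we need are

$$\mathcal Hh'=2n^2\psi+3\mathcal H^2\sum_i\Omega_i\delta_i,\qquad \Sigma'+2\mathcal H\Sigma=n^2\psi-12\mathcal H^2(\Omega_\gamma\Theta_2+\Omega_NN_2). \tag{18}$$

The photon temperature multipoles obey

$$\Theta_\ell'=\frac n{2\ell+1}[\ell\Theta_{\ell-1}-(\ell+1)\Theta_{\ell+1}]-q\Theta_\ell+J_\ell. \tag{19}$$

The non-zero sources are

$$J_0=q\Theta_0-\tfrac16h',\qquad J_1=\tfrac13qv,\qquad J_2=\tfrac2{15}\Sigma+\tfrac1{10}q\Pi,\qquad \Pi=\Theta_2+G_0+G_2 .$$

The neutrino multipoles $N_\ell$ obey the same equations with $q=0$. The polarisation multipoles $G_\ell$ obey (19) with the sources $(q\Pi/2,\,0,\,q\Pi/10)$. Finally, $\delta_\gamma=4\Theta_0$, $\delta_N=4N_0$, $\delta_c=-h/2$, and

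$$\delta_b'=-nv-\tfrac12h',\qquad v'=-\mathcal Hv+c_b^2n\delta_b+\frac{4\rho_\gamma}{3\rho_b}\,q\,(3\Theta_1-v), \tag{20}$$

where the baryon sound speed $c_b$ is bounded.

The growing adiabatic mode has $\psi=1$ at $\eta=0$, where all other variables vanish. The multipoles are $C_\ell=\int\Theta_\ell^2(n,1)\,{\rm d}\mu$, with $\mu$ now the primordial spectrum. The monopole refers to a freely falling observer of given proper age, as in Baumgartner & Yoo (2021).

Integration along the line of sight (Seljak & Zaldarriaga 1996) gives

$$\Theta_\ell(n,1)=\int_0^1e^{-\kappa}\big[S_0\,j_\ell(n\chi)+S_1\,j_\ell'(n\chi)+S_2\,j_\ell''(n\chi)\big]{\rm d}\eta. \tag{21}$$

Here $\chi=1-\eta$, $\kappa=\int_\eta^1q\,{\rm d}\eta'$, $S_0=J_0+\frac52J_2$, $S_1=qv$ and $S_2=\Sigma+\frac34q\Pi$.

Appendix C proves that $\Theta_\ell$ is an entire function of $n$ with parity $(-1)^\ell$, and that $\Theta_0=O(n^2)$, $\Theta_1=O(n^3)$. It also proves that, uniformly for bounded complex $n$,

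$$S_0=O(n^2),\qquad S_1=O(n^3\eta),\qquad S_2=n^2\big[\hat S(\eta)+O(\eta^2)\big], \tag{22}$$

where $\hat S$ is bounded and $\hat S\ge c\eta$.

### 5.2 The behaviour of high multipoles at fixed wavenumber

By (21) and (22), for each $\ell\ge2$,

$$\Theta_\ell(n,1)=d_\ell\,n^\ell\,[1+\varphi_\ell(n^2)],\qquad d_\ell=\frac{\ell(\ell-1)}{(2\ell+1)!!}\int_0^1e^{-\kappa}\chi^{\ell-2}\hat S\,{\rm d}\eta>0, \tag{23}$$

with $\varphi_\ell$ entire and $\varphi_\ell(0)=0$. In particular, for a spectrum with a cut-off, $C_\ell$ is finite if and only if $\int n^{2\ell}{\rm d}\mu$ is finite.

The essential point is that $\varphi_\ell\to0$ as $\ell\to\infty$, uniformly on bounded sets. On such sets $j_\ell$, $j'_\ell$ and $j''_\ell$ equal the first terms of their Taylor series multiplied by $1+O(1/\ell)$. Define $I_p=\int_0^1e^{-\kappa}\chi^{\ell-2}\eta^p{\rm d}\eta$. Then (21) and (22) give

$$|\varphi_\ell|\le c\left(\frac1\ell+\frac{I_0}{\ell^2I_1}+\frac{I_2}{I_1}\right).$$

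The mean of $\eta$ with the weight $\chi^{\ell-2}$ is $1/\ell$. The non-decreasing factor $e^{-\kappa}$ can only raise this mean, so $I_0/I_1\le\ell$.

For any $0<\delta<1$ we also have $I_2\le\delta I_1+(1-\delta)^{\ell-2}$. On the other hand, $I_1\ge c_\delta(1-\delta/2)^{\ell-2}$ with $c_\delta>0$, because $\kappa$ is finite at each $\eta>0$. Hence $I_2/I_1\to0$, and the claim follows. Physically, at fixed $n$ the highest multipoles are produced at the earliest times, when the mode is still outside the horizon.

### 5.3 The derivation of the sum rules

The next step is a classical argument on Pincherle bases (Boas 1940; Arsove 1957), which we give in full. Put $w=n^2$ and write $\Theta_\ell^2=d_\ell^2w^\ell(1+\phi_\ell)$, where $\phi_\ell=2\varphi_\ell+\varphi_\ell^2$.

Fix $\rho>0$, and consider the Banach space of series $\sum_{j\ge2}t_jw^j$ with the norm $\sum|t_j|\rho^j$. By Section 5.2 and Cauchy's estimates on $|w|=2\rho$, the corresponding norm of $\phi_\ell$ tends to zero. The operator $U:w^\ell\mapsto w^\ell\phi_\ell$ is therefore a norm limit of operators of finite rank, and so is compact.

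The operator $1+U$ preserves the lowest non-zero coefficient of a series. It is thus injective and, by the Fredholm alternative, invertible. Every entire function $T(w)=O(w^2)$ consequently has an expansion

$$T=\sum_{\ell\ge2}W_\ell\,\Theta_\ell^2,\qquad \sum_{\ell\ge2}|W_\ell|\,\Theta_\ell^2\le c\,w^2\quad(0\le w\le\rho). \tag{24}$$

The coefficients follow by comparing powers of $w$, so they do not depend on $\rho$. For $T=\Theta_s^2$ they are found successively from

$$W_{sj}=d_j^{-2}\ \Big\{\text{coefficient of }n^{2j}\text{ in }\ \Theta_s^2-\sum_{\ell=2}^{j-1}W_{s\ell}\Theta_\ell^2\Big\}. \tag{25}$$

Choose $\rho$ larger than the square of the cut-off. Finiteness of $C_2$ means $\int w^2{\rm d}\mu<\infty$, so (24) can be integrated term by term. This proves (2).

Taking $T=w^j$, $j\ge2$, shows that the multipoles fix all moments of the finite measure $w^2{\rm d}\mu$. A finite measure on a compact interval is determined by its moments. This proves uniqueness of the spectrum.

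The same argument applies to an observer moving with the baryons, and to the uniform-density monopole of Zibin & Scott (2008). These choices only add to $\Theta_1$ or $\Theta_0$ entire functions of the same parity and order.

## 6 The gravitational wave contribution – Conclusions

Gravitational waves add $C_\ell^{\rm gw}$ to the multipoles $\ell\ge2$ and leave $C_0$ and $C_1$ unchanged. If the total multipoles are inserted in (2), then, whenever the sums converge,

$$\sum_{\ell\ge2}W_{s\ell}C_\ell^{\rm total}-C_s=\sum_{\ell\ge2}W_{s\ell}C^{\rm gw}_\ell .$$

The left hand side vanishes for density perturbations, whatever their spectrum. With the weights of Section 3, the right hand side is non-negative. This is a spectrum-independent counterpart of the comparison by which DG looked for gravitational waves. It concerns ensemble averages, and a single sky samples $C_0$ and $C_1$ very poorly, so we draw no observational conclusion from it.

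In summary, the monopole and dipole moments are fixed by the higher order multipoles. For early decoupling, (8) and (9) hold without any restriction on the spectrum. For formula (1) of DG, the weights (13) are exact under the condition (14), whose exponent is sharp, and the stable version (15) needs only a finite variance. For the Einstein–Boltzmann equations, exact sum rules hold for all spectra with a cut-off.

In the last case we have not bounded the growth of the weights, and we do not claim that (25) is suitable for noisy data. Stable weights for that theory remain to be found. Spatial curvature, neutrino masses and non-linear effects have not been treated.

## Appendix A: The short-wavelength condition

**Growth of the weights:** Put $\tau_0=\lambda^{-2/3}$. By (12), $|Q_\ell|\le\exp(3\lambda^{2/3})$ in the disc $|\tau|\le\tau_0$. Cauchy's estimate bounds $|Q'_\ell|$ by $2/\tau_0$ times this quantity for $|\tau|\le\tau_0/2$.

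On $[\tau_0/2,1]$ we use $LQ_\ell=p_\ell$ and $|p_\ell|\le1$. The function $Y=1+|Q_\ell|+|\tau Q_\ell'|$ satisfies $\tau Y'\le(c+2/\tau)Y$. It grows by at most the factor $(2/\tau_0)^c\exp(4/\tau_0)$. The equation itself then bounds $Q''_\ell(1)$. Altogether, $|W_{s\ell}|\le c\exp(8\ell^{2/3})$.

**Summation:** From $xj'_\ell=\ell j_\ell-xj_{\ell+1}$ one has

$$|E_\ell|\le(1+\epsilon\ell+\epsilon x^2)\frac{x^\ell}{(2\ell+1)!!}.$$

For $x\le1$ this gives $\sum_{\ell\ge2}|W_{s\ell}|E_\ell^2\le cx^4$.

For $x\ge1$, the terms with $\ell>2x$ have a bounded sum, since $x^\ell/(2\ell+1)!!\le(e/4)^\ell$ there. The other terms obey $|E_\ell|\le1+\epsilon x$, and their sum is at most $cx^3\exp[8(2x)^{2/3}]$. As $8\cdot2^{2/3}<13$, the whole series is dominated by $cx^4\exp(13x^{2/3})$. Condition (14) therefore permits the integration of (13).

**Two indistinguishable spectra:** In $Lg=0$, put $g=u^\nu e^{-u}y(u)$ with $u=2/\tau$. One finds $uy''+(1-u)y'+(\nu-1)y=0$. We choose Tricomi's solution $y=U(1-\nu,1,u)$, which behaves as $u^{\nu-1}$ at infinity in the right half-plane.

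Consider $g(\mathbf r\cdot\mathbf r)$ as a function in three dimensions, for $r\le3$. For a small fixed $\delta$, it is analytic in the polydisc of radius $\delta r$ about $\mathbf r$, and is bounded there by $ce^{-1/r^2}$. Its derivatives of order $m$ are thus bounded by

$$c\,m!\,(\delta r)^{-m}e^{-1/r^2}\le c^{m+1}\,m!^{3/2}.$$

It is therefore smooth, of Gevrey class $3/2$, and flat at the origin.

Multiply it by a radial cut-off of the same class, equal to 1 for $r\le2$ and to 0 for $r\ge3$ (Hörmander 1983, Sections 1.3–1.4). Integrating by parts $m$ times, with $m$ a small multiple of $x^{2/3}$, shows that the Fourier transform of the product is $O(e^{-cx^{2/3}})$. Hence

$$g(\tau)=\int j_0(x\sqrt\tau)\,{\rm d}\tilde\mu(x),\qquad0\le\tau\le4,$$

for a real signed measure $\tilde\mu$ with this decay.

Integrate (4) against $\tilde\mu$. This is allowed because $\sum(2\ell+1)E_\ell^2=1+\epsilon^2x^2/3$. Since $Lg=0$, orthogonality of the $p_\ell$ gives $\int E_\ell^2{\rm d}\tilde\mu=0$ for all $\ell$. The positive and negative parts of $\tilde\mu$ are then two spectra with the same multipoles $\ell\ge2$. By (5), their moments $C_s$ differ by $\mathcal F_s[g]$.

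These two differences cannot both vanish. We have $g(0)=g'(0)=0$. If $\mathcal F_0[g]=0$, then $g(1)=-2\epsilon g'(1)$, and $Lg=0$ gives $g''(1)=g'(1)$. In that case $\mathcal F_1[g]=\frac43(1+\epsilon)(1+3\epsilon)g'(1)$. Its vanishing would imply $g(1)=g'(1)=0$, and so $g\equiv0$.

## Appendix B: The estimate of the error in formula (17)

At $\tau_*=1/31$ we have $u=62$ and $(2\nu-1)\tau_*-2=\tau_*$. If $|g|\le1$ and $|\tau g'|\le1$ at this point, then

$$|[R,g]|\le\frac{2|R|+|\tau R'|}{31}.$$

These conditions hold for $Q_0$ and $Q_1$. They also hold for $f$, since $2\tau f'=\cos(x\sqrt\tau)-f$.

For $R_*$, the identity $u{\rm L}_m'=m({\rm L}_m-{\rm L}_{m-1})$ gives $\tau R_*'=-31\cdot31!\,u^{-31}{\rm L}_{30}(u)$. The inequality $|{\rm L}_m(u)|\le e^{u/2}$ for $u\ge0$ (Abramowitz & Stegun 1965, formula 22.14.12) then yields

$$|R_*|,\ \tfrac1{31}|\tau R_*'|\ \le\ 31!\,62^{-31}e^{31}<6.6\times10^{-9}.$$

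For $R_s=\tau^{31}y$, put $H=y^2+uy'^2/31$. Laguerre's equation gives $H'=(2u-1)y'^2/31\le2H$. The initial data $y(2)=\omega_s$ and $2y'(2)=\gamma_s-30\omega_s$ give $H(2)<27^2$. Thus $H(62)<27^2e^{120}$. After multiplication by $31^{-31}$, both $|R_s|$ and $|\tau R_s'|$ are below $10^{-16}$ at $\tau_*$.

It follows that $|\mathcal E_s[g]|<3.6\times10^{-9}|\alpha_s|$ for $g=f,Q_0,Q_1$. Next,

$$E_0=(1-\epsilon)j_0+\epsilon\cos x,\qquad E_1=(1-2\epsilon)j_1+\epsilon\sin x,$$

so $|E_0|\le1$ and $|E_1|\le\frac12$. Formula (17) gives $|e_s|<10^{-8}|\alpha_s|$ on the real axis.

The right hand side of (17) is entire, of exponential type at most 2. Its left hand side is $O(x^4)$. Bernstein's inequality for such functions (Boas 1954, Chapter 11) gives $|e_s^{(4)}|\le16\sup|e_s|$, and Taylor's formula then gives

$$|e_s|\le10^{-8}|\alpha_s|\min(1,x^4).$$

Finally,

$$D_0=(1-\epsilon)(1-j_0)+\epsilon(1-\cos x)\ge\tfrac{31}{32}\cdot\tfrac{19}{120}\min(1,x^2).$$

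Here we used $1-j_0\ge x^2/6-x^4/120$ for $x\le1$, and $j_0(x)\le j_0(1)$ for $x\ge1$. Hence $\min(1,x^4)\le43D_0^2$, which completes the estimate.

## Appendix C: The properties of the adiabatic mode

The Friedmann equation reads $a'^2=c_r+c_ma+c_\Lambda a^4$. It implies $a\ge\sqrt{c_r}\,\eta$, and therefore

$$(\Omega_\gamma+\Omega_N)\mathcal H^2=c_r/a^2\le\eta^{-2}.$$

Also, $\eta\mathcal H$ is bounded above and away from zero on $(0,1]$.

We expand the mode in powers of $n$. We claim that the coefficients of $n^m$ in $\psi,h,\eta\Sigma,\delta_b,v,\Theta_\ell,N_\ell,G_\ell$ are bounded by $M_m\eta^m$, uniformly in $\ell$, where

$$M_0=1,\qquad M_1=0,\qquad M_m\le c\bar M/m,\qquad\bar M\equiv M_{m-1}+M_{m-2}.$$

At order zero only $\psi$ is present, and at order one there are no sources. At order $m\ge2$, all terms of (18)–(20) with an explicit factor of $n$ are known from lower orders. In (19) and (20) they are $O(\bar M\eta^{m-1})$. The remaining equations split into three groups, and the constants below are independent of $m$.

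**Dipoles and multipoles $\ell\ge3$:** The pair $(3\Theta_1,v)$ relaxes towards a common value and is damped by the expansion, so its evolution does not increase the larger of the two moduli. The other variables of this group are free or damped. All are $O(\bar M\eta^m/m)$.

**Quadrupoles and shear:** Apart from known sources, the four quantities $N_2$, $\Pi$, $\Theta_2-\Pi/7$ and $G_0-5\Pi/7$ obey equations $X'=-k_1qX+k_2\Sigma$. The respective coefficients are

$$(k_1,k_2)=(0,\tfrac2{15}),\quad(\tfrac3{10},\tfrac2{15}),\quad(1,\tfrac4{35}),\quad(1,-\tfrac2{21}).$$

Hence each of $\Theta_2$ and $N_2$ equals $\int_0^\eta K(\eta,\eta')\Sigma(\eta'){\rm d}\eta'+O(\bar M\eta^m/m)$, with a kernel $0\le K\le2/15$.

Insert these expressions in the second equation (18), and integrate with the factor $a^2$. In the norm $\sup|\Sigma|/\eta^{m-1}$, the resulting integral operator is bounded by $8/[5m(m-1)]\le4/5$. The equation thus has a unique solution, and $\Sigma=O(\bar M\eta^{m-1}/m)$. All four quantities are then $O(\bar M\eta^m/m)$.

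**Monopoles and metric:** The combinations $\Theta_0+h/6$, $N_0+h/6$ and $\delta_b+h/2$ are integrals of known sources. The first equation (18) becomes

$$h'+\tfrac32\mathcal H\,\frac{\rho+p}{\rho}\,h=O(\bar M\eta^{m-1}),$$

where $\rho$ and $p$ are the total density and pressure. It gives $h=O(\bar M\eta^m/m)$ and $h'=O(\bar M\eta^{m-1})$. Lastly, $\psi=\frac13\int_0^\eta\Sigma\,{\rm d}\eta'-h/6$ at this order.

This closes the induction. The recursion for $M_m$ implies $M_m^{1/m}\to0$, so all the series are entire in $n$. The equations are invariant under $n\to-n$ combined with a change of sign of $v$ and of the odd multipoles, which gives the stated parities. Together with $q=O(\eta^{-2})$, these facts prove (22), except for the lower bound on $\hat S$.

For that bound, write $\Sigma=n^2\sigma(\eta)+O(n^4)$. At order $m=2$ the quadrupole equations have no known sources. The function $\sigma$ is then the fixed point of the contraction

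$$\sigma\ \mapsto\ a^{-2}\int_0^\eta a^2\Big[1-12\mathcal H^2\int_0^{\eta'}(\Omega_\gamma K_\gamma+\Omega_NK_N)\,\sigma\,{\rm d}\eta''\Big]{\rm d}\eta' ,$$

where $K_\gamma$ and $K_N$ are the two kernels above.

If $0\le\sigma\le\eta$, the square bracket lies between $1/5$ and $1$. The image then lies between $\sigma_0/5$ and $\sigma_0$, where $\sigma_0=a^{-2}\int_0^\eta a^2{\rm d}\eta'\le\eta$. The set $0\le\sigma\le\eta$ is therefore invariant, and the fixed point satisfies $\sigma\ge\sigma_0/5\ge c\eta$. The coefficient of $n^2$ in $\Pi$ is driven by $\sigma$ alone and is non-negative. Thus $\hat S\ge\sigma\ge c\eta$.
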